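\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand\bG{{\mathbb G}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\End{{\rm End}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Spec{{\rm Spec}}

\title{Homogeneous bundles and anti-affine covers\\ of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brion's characterizations of homogeneous principal
bundles over an abelian variety, for any structure group and in any
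characteristic. The main point is that an additive torsor over an anti-affine
group is itself a group. This replaces the use of homogeneous vector bundles.
Observable subgroups are not needed either.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $A$ be an abelian variety and $G$ an algebraic group. A principal
$G$-bundle $\pi : X \to A$ is \emph{homogeneous} if each translation of $A$
is induced by a $G$-equivariant automorphism of $X$. For the general linear
group, these bundles were described by Miyanishi and Mukai
(see \cite{Mi73, Muk78}). Before them, Matsushima and Morimoto had related
homogeneity over a complex torus to the existence of connections
(see \cite{Ma59, Mo59}). The case of an arbitrary group is due to Brion
\cite[Theorem 1.1]{Br12}, who reports that Mehta and Nori obtained several of
the intermediate statements in unpublished work. Related material may be
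found in \cite{BSU13, Br20}.

The purpose of this article is to give a simpler proof of Brion's theorem:

\begin{theorem}\label{thm:main}
For a $G$-bundle $\pi : X \to A$, the following three conditions are
equivalent:

\smallskip
\noindent
{\rm (a)} $\pi$ is homogeneous.

\smallskip
\noindent
{\rm (b)} For some commutative subgroup scheme $H \subset G$ and some
commutative extension $0 \to H \to \cG \to A \to 0$, the $H$-bundle
$\cG \to A$ is a reduction of $\pi$.

\smallskip
\noindent
{\rm (c)} The bundle $X/R_u(G) \to X/G_{\aff}$ is homogeneous. Here
$G_{\aff}$ is the largest connected affine subgroup of $G$, and $R_u(G)$ is
its unipotent radical.

\smallskip
In characteristic $0$, one may add:

\smallskip
\noindent
{\rm (d)} $\pi$ has a connection.

\smallskip
\noindent
{\rm (e)} $\pi$ has an integrable connection.

\smallskip
When these conditions hold, $H$ can be chosen so that every subgroup scheme
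$H'$ as in {\rm (b)} satisfies $H \subset G_{\ant} \cdot gH'g^{-1}$ for some
$g \in G(k)$, where $G_{\ant}$ is the largest anti-affine subgroup of $G$.
In particular, for affine $G$ there is a smallest $H$ up to conjugacy.
\end{theorem}

The connected components of $X/G_{\aff}$ are abelian varieties
(Lemma \ref{lem:ab}), permuted transitively by $G$. Condition (c) refers to
any one of them. The last assertion also calls for a comment. In
\cite[Theorem 1.1]{Br12} it is stated without the factor $G_{\ant}$, but it
is proved there for affine $G$, when this factor is trivial (see Remark
3.3 (ii) and Proposition 3.4 of that article). The factor cannot be removed
in general, as Example \ref{ex:min} shows.

The longest part of Brion's proof is the implication (c)$\Rightarrow$(a).
It constructs a faithful representation with observable image, shows that
such a change of structure group reflects homogeneity, and uses the stability
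of homogeneous vector bundles under extensions. This last fact is quoted from
Mukai; a group-theoretic argument is also sketched in \cite{Br12}, and
another is given in \cite{Br20}. The minimality of $H$ is derived from the
observability of commutative subgroup schemes.

We use none of these results. Our starting point is that, for affine $G$, the
bundle $\pi$ is homogeneous exactly when some anti-affine group covering $A$
trivializes it (Proposition \ref{prop:aff}). Brion obtains this criterion
from his structure theorem \cite[Proposition 3.5]{Br12}; we prove it first
and make it the main tool. Now every $\bG_a$-bundle over an anti-affine group
is a group (Lemma \ref{lem:add}), and so becomes trivial on a further cover.
The unipotent radical is then removed by induction on its dimension. For
arbitrary $G$, we work with a single automorphism group, of finite type and
attached to the $G_{\aff}$-bundle. This replaces the three successive
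reductions of \cite[Section 2.1]{Br12}, and no representability theorem is
needed for automorphisms of bundles with non-affine structure group. Finally,
minimality follows by comparing two reductions on a common cover.

Several ingredients come from earlier work. Studying the group of lifts of
translations is Miyanishi's idea, and its anti-affine part is the key object
of \cite{Br12}. From \cite{Br12} we also take the norm argument in Theorem
\ref{thm:gen} and, in substance, the proof of Lemma \ref{lem:ab}. Lemma
\ref{lem:add} is proved by Serre's argument for abelian varieties
\cite[Chapter VII]{Se59}; the Hopf algebra behind it is determined in
\cite{Br13}. Divisibility is used in Theorem \ref{thm:gen} much as in
\cite{FIL22}.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, and all schemes are separated
and of finite type over $k$. An \emph{algebraic group} is a smooth group
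scheme, possibly disconnected or non-affine. The neutral component of a group
scheme $\Gamma$ is written $\Gamma_0$. Kernels are scheme-theoretic, and
formulas are meant for scheme-valued points. A \emph{reduction} of a
$G$-bundle $X \to A$ to $H \subset G$ is an $H$-bundle $Z \to A$ together
with an $H$-equivariant morphism $Z \to X$ over $A$. This amounts to an
isomorphism $G \times^H Z \cong X$ of $G$-bundles.

We will use the following general results.

\smallskip
\noindent
(F1) A group scheme $E$ is \emph{anti-affine} if $\cO(E) = k$. Every group
scheme $\Gamma$ has a largest anti-affine subgroup scheme $\Gamma_{\ant}$. It
is smooth, connected, normal in $\Gamma$ and central in $\Gamma_0$, and
$\Gamma/\Gamma_{\ant}$ is affine \cite[III, \S 3, no.~8]{DG70}. In
particular, anti-affine groups are commutative; we write them additively.
If $E$ is anti-affine, then $\cO(S \times E) = \cO(S)$ for any scheme $S$, so
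that every morphism from $S \times E$ to an affine scheme factors through
$S$. Hence a morphism $E \to \Gamma$ which preserves neutral elements takes
its values in $\Gamma_{\ant}$.

\smallskip
\noindent
(F2) Let $Z \to Y$ be a bundle over an abelian variety, under an
\emph{affine} algebraic group. The pairs $(y,\varphi)$, where $y \in Y$ and
$\varphi$ is an equivariant automorphism of $Z$ lifting the translation by
$y$, form a group scheme $\Gamma_Z$ of finite type, with a homomorphism
$\Gamma_Z \to Y$.

This is the usual scheme of isomorphisms between two families of bundles
(see e.g. \cite[Theorem 1.0.1]{Wa11}). We recall why it exists. The pairs are
the sections, along the fibers of a projection $Y \times Y \to Y$, of a
scheme which is affine over $Y \times Y$. Such a scheme is the zero locus of
a polynomial map between two vector bundles. The fiberwise sections of a
vector bundle form a scheme of finite type by \cite[7.7.6]{EGA}, and
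$\Gamma_Z$ is the zero locus of the induced map on sections.

\smallskip
\noindent
(F3) The group $G_0/G_{\aff}$ is an abelian variety (Chevalley, see
\cite{Co02}). For a $G$-bundle $X$, the quotient $X/G_{\aff}$ is a scheme.
A bundle under an abelian variety, over a smooth variety, has a reduction to
a finite subgroup scheme. For the last two facts, which rest on work of
Rosenlicht and Raynaud, see \cite[Corollary 3.5]{Br11}. The other quotients
of bundles used below exist by descent of affine morphisms.

\smallskip
\noindent
(F4) Let $Y$ be an abelian variety. The additive group $\End(Y)$ is finitely
generated, and a connected finite \'etale covering of $Y$ is an isogeny of
abelian varieties, for a suitable origin \cite[\S\S 18, 19]{Mum70}. A bundle
over $Y$ under a finite group scheme becomes trivial after pull-back by the
multiplication by some positive integer \cite{No83}.

\section{Characterizations}
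\label{sec:ch}

\subsection{Trivialization by covers}
\label{subsec:cov}

\begin{definition}\label{def:cov}
A \emph{cover} is a surjective homomorphism of anti-affine groups. A cover
$q : E \to A$ \emph{trivializes} a bundle $\pi : X \to A$ if
$q = \pi \circ f$ for some morphism $f : E \to X$.
\end{definition}

A cover is faithfully flat, since its target is smooth; it need not be finite.
A composite of covers is a cover. The following observation produces covers:

\begin{lemma}\label{lem:onto}
A surjective homomorphism from a group scheme $\Gamma$ to an anti-affine group
$E$ restricts to a cover $\Gamma_{\ant} \to E$.
\end{lemma}

\begin{proof}
The cokernel of $\Gamma_{\ant} \to E$ is a quotient of $\Gamma/\Gamma_{\ant}$
and also of $E$. Being affine and anti-affine, it is trivial.
\end{proof}

Next, we turn trivializations into reductions. In this lemma, $G$ may be any
group scheme.

\begin{lemma}\label{lem:desc}
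Let $\pi : X \to A$ be a $G$-bundle, $q : E \to A$ a cover with kernel $K$,
and $f : E \to X$ a morphism with $\pi \circ f = q$. Suppose that there is a
morphism $\rho : K \to G$ such that
\begin{equation}\label{eqn:rho}
f(h + e) = \rho(h) \cdot f(e) \qquad (h \in K, \ e \in E).
\end{equation}
Then $\rho$ is a homomorphism, and {\rm (b)} holds with $H = \rho(K)$ and
with the anti-affine group $\cG = E/\Ker(\rho)$. If $G$ is affine, then
$\rho$ always exists.
\end{lemma}

\begin{proof}
By (\ref{eqn:rho}) and the freeness of the $G$-action, $\rho$ is a
homomorphism. Moreover, $f$ factors through $\cG$, which is an extension of
$A$ by $K/\Ker(\rho) \cong H$. The resulting morphism $\cG \to X$ is
$H$-equivariant, and hence is a reduction.

In any case, $f(h+e)$ and $f(e)$ lie in the same fiber of $\pi$. Thus
$f(h+e) = c(h,e) \cdot f(e)$ for a morphism $c : K \times E \to G$. If $G$ is
affine, then $c$ factors through $K$ by (F1).
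\end{proof}

Note that \emph{{\rm (b)} implies {\rm (a)} for every $G$}: the group $\cG$
acts on $X \cong G \times^H \cG$ through the second factor, and this action
commutes with $G$ and lifts all translations of $A$.

\begin{proposition}\label{prop:aff}
For a bundle $\pi : X \to A$ under an affine algebraic group, each of
{\rm (a)} and {\rm (b)} is equivalent to $\pi$ being trivialized by a cover.
\end{proposition}

\begin{proof}
If (a) holds, then $\Gamma_X \to A$ is surjective, and hence
$(\Gamma_X)_{\ant} \to A$ is a cover by Lemma \ref{lem:onto}. The orbit map of
a point of $\pi^{-1}(0)$ lifts this cover to $X$. A bundle trivialized by a
cover satisfies (b) by Lemma \ref{lem:desc}, and (b) implies (a).
\end{proof}

\subsection{Unipotent structure groups}
\label{subsec:uni}

\begin{lemma}\label{lem:add}
Let $p : T \to E$ be a $\bG_a$-bundle over an anti-affine group. Then $T$ has
a structure of commutative algebraic group for which $p$ is a homomorphism.
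\end{lemma}

\begin{proof}
Let $\xi \in H^1(E,\cO_E)$ be the class of $p$, and let
$m, p_1, p_2 : E \times E \to E$ be the sum and the projections. As
$\cO(E) = k$, the K\"unneth formula reads
$$
H^1(E \times E, \cO_{E \times E})
= p_1^* H^1(E,\cO_E) \oplus p_2^* H^1(E,\cO_E).
$$
Restricting to $E \times 0$ and to $0 \times E$, we find that
$m^*\xi = p_1^*\xi + p_2^*\xi$. This means that $m$ lifts to a morphism
$\mu : T \times T \to T$ satisfying
$$
\mu(u + s, v + t) = u + v + \mu(s,t) \qquad (u,v \in \bG_a, \ s,t \in T).
$$
Choose $o \in T(k)$ above $0$, and add a constant to $\mu$ so that
$\mu(o,o) = o$. We claim that
$$
\mu(o,t) = t, \qquad \mu(s,t) = \mu(t,s), \qquad
\mu(\mu(r,s),t) = \mu(r,\mu(s,t)).
$$
In the $n$-th identity, the two sides are morphisms $T^n \to T$ having the
same composite with $p$, so they differ by a regular function on $T^n$. This
function is $\bG_a^n$-invariant, and thus belongs to $\cO(E^n) = k$. It
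vanishes at $(o,\ldots,o)$, which proves the claim.

Finally, $(s,t) \mapsto (s,\mu(s,t))$ is a morphism of $\bG_a$-bundles above
the automorphism $(s,e) \mapsto (s, p(s) + e)$ of $T \times E$. So it is an
isomorphism, and inverses exist.
\end{proof}

\begin{theorem}\label{thm:uni}
Let $G$ be an affine algebraic group. A $G$-bundle $X \to A$ is homogeneous
if and only if $X/R_u(G) \to A$ is homogeneous.
\end{theorem}

\begin{proof}
A cover that trivializes $X$ also trivializes $X/R_u(G)$. So by Proposition
\ref{prop:aff}, it suffices to prove the following: if $Z \to W$ is a bundle
under a connected unipotent algebraic group $U$, then any morphism $E \to W$
from an anti-affine group lifts to $Z$ after replacing $E$ with a cover.

We argue by induction on $\dim(U)$. If $U$ is non-trivial, then it has a
closed normal subgroup $V \cong \bG_a$ \cite[Lemma 6.3.4]{Sp98}. By the
induction hypothesis for $U/V$, we may assume that our morphism lifts to
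$E \to Z/V$. The pull-back $T := E \times_{Z/V} Z$ is a $\bG_a$-bundle over
$E$, and hence a group by Lemma \ref{lem:add}. Then $T_{\ant} \to E$ is a
cover by Lemma \ref{lem:onto}, and the projection $T_{\ant} \to Z$ is the
required lift.
\end{proof}

At this point, (a), (b) and (c) are known to be equivalent when $G$ is
connected and affine.

\subsection{Arbitrary structure groups}
\label{subsec:gen}

Let now $\pi : X \to A$ be a bundle under any algebraic group $G$. Choose a
connected component $X_1$ of $X$, with stabilizer $G_1 \supset G_0$. Then
$X_1 \to A$ is a $G_1$-bundle. We put
$$
Y := X_1/G_{\aff}, \qquad B := G_0/G_{\aff},
$$
and we write $r : Y \to A$ for the morphism induced by $\pi$.

\begin{lemma}\label{lem:ab}
$Y$ has a structure of abelian variety such that $B$ is a subgroup acting by
translations, $r$ is a homomorphism, and $\Ker(r)/B$ is finite.
\end{lemma}

\begin{proof}
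By (F4), the finite \'etale covering $A' := X_1/G_0 \to A$ is an isogeny. The
$B$-bundle $Y \to A'$ has a reduction to a finite subgroup scheme by (F3),
and this reduction is trivialized by a cover, by (F4). Applying Lemma
\ref{lem:desc} to the reduction, we obtain $Y \cong B \times^H \cG$ for some
commutative extension $\cG$ of $A'$ by a subgroup scheme $H \subset B$. The
right-hand side is a group, extension of $A'$ by $B$.
\end{proof}

We may therefore apply (F2) to the $G_{\aff}$-bundle $X_1 \to Y$. Let
$\Gamma$ be the resulting group scheme, and $\gamma : \Gamma \to A$ the
composite of $\Gamma \to Y$ with $r$. The group $G_{\ant}$ centralizes
$G_{\aff}$ and acts on $Y$ by translations. So its action on $X_1$ defines
a homomorphism
\begin{equation}\label{eqn:ant}
G_{\ant} \longrightarrow \Gamma_{\ant}.
\end{equation}
By Lemma \ref{lem:onto}, $G_{\ant}$ maps onto $B$; that is,
$G_0 = G_{\aff} G_{\ant}$.

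\begin{theorem}\label{thm:gen}
Each of {\rm (a)}, {\rm (b)}, {\rm (c)} is equivalent to the surjectivity of
$\gamma$. Moreover, the group $\cG$ in {\rm (b)} may be taken anti-affine.
\end{theorem}

\begin{proof}
\emph{Step 1: $\gamma$ is surjective if and only if {\rm (c)} holds.}
The image of $\Gamma$ in $Y$ is a closed subgroup which contains $B$, by
(\ref{eqn:ant}). As $Y/B \to A$ is an isogeny, $\gamma$ is surjective if and
only if this image is $Y$, that is, $X_1 \to Y$ is homogeneous. By Theorem
\ref{thm:uni}, this amounts to (c).

\smallskip

\emph{Step 2: {\rm (a)} implies that $\gamma$ is surjective.}
Let $\Phi$ be the abstract group of those $G$-automorphisms of $X$ that lift
translations of $A$ and stabilize $X_1$. Since $X$ has finitely many
components, (a) shows that the image of $\Phi$ has finite index in $A(k)$.

Each $\varphi \in \Phi$ induces an automorphism of the variety $Y$, which we
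write as
$$
y \longmapsto y + v_{\varphi}(y) + y_{\varphi},
\qquad v_{\varphi} \in \End(Y), \quad y_{\varphi} \in Y(k).
$$
As $\varphi$ lifts a translation of $A$, we have $r \circ v_{\varphi} = 0$,
and hence $v_{\varphi}(Y) \subset B$. As $\varphi$ commutes with $G_0$, we
have $v_{\varphi}(B) = 0$. So $v_{\varphi} \circ v_{\psi} = 0$ for all
$\varphi, \psi \in \Phi$, and therefore $\varphi \mapsto v_{\varphi}$ is a
homomorphism from $\Phi$ to the finitely generated abelian group $\End(Y)$.
Its kernel acts on $X_1$ by elements of $\Gamma(k)$. It follows that
$A(k)/\gamma(\Gamma(k))$ is finitely generated. This group is also divisible,
and hence is zero.

\smallskip

\emph{Step 3: if $\gamma$ is surjective, then {\rm (b)} holds with $\cG$
anti-affine.}
Put $E := \Gamma_{\ant}$; then $\gamma_{\vert E}$ is a cover by Lemma
\ref{lem:onto}. Every $g \in G_1(k)$ normalizes $G_{\aff}$, and the
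automorphism of the variety $Y$ that it induces normalizes the translations.
So $G_1(k)$ acts by conjugation on $\Gamma$, and hence on $E$. This action
leaves $\gamma$ invariant, since $G_1$ acts trivially on $A$. On $E$, the
subgroup $G_{\aff}(k)$ acts trivially by the definition of $\Gamma$, and
$G_{\ant}(k)$ acts trivially by (\ref{eqn:ant}) and the commutativity of $E$.
Thus the action on $E$ factors through the finite group $F := G_1/G_0$.

Consider the homomorphism
$$
\nu : E \longrightarrow E, \qquad e \longmapsto \sum_{\sigma \in F} \sigma(e).
$$
The action of $E$ on $X_1$ via $\nu$ commutes with $G_1$: this holds on
$k$-points, and $E \times G_1 \times X_1$ is reduced. Also,
$q := \gamma \circ \nu = \vert F \vert \, \gamma_{\vert E}$ is a cover of $A$;
let $K$ be its kernel. Choose $x \in X_1(k)$ above $0$ and put
$f(e) := \nu(e) \cdot x$, so that $\pi \circ f = q$. As $f$ maps $K$ to the
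fiber of $X_1$ at $0$, there is a morphism $\rho : K \to G_1$ with
$f(h) = \rho(h) \cdot x$. Then
$$
f(h + e) = \nu(e) \cdot \rho(h) \cdot x = \rho(h) \cdot f(e),
$$
and Lemma \ref{lem:desc} applies.

\smallskip

Since (b) implies (a), the proof is complete.
\end{proof}

\subsection{Connections}
\label{subsec:con}

As the tangent bundle of $A$ is trivial, a \emph{connection} on $\pi$ is the
same as a linear map $D : \Lie(A) \to H^0(X,T_X)^G$ such that each $D(v)$
lifts the invariant vector field $v$. The connection is \emph{integrable} if
the vector fields $D(v)$ commute.

\begin{proposition}\label{prop:con}
In characteristic $0$, conditions {\rm (b)}, {\rm (d)} and {\rm (e)} are
equivalent.
\end{proposition}

\begin{proof}
If (b) holds, then the action of the commutative group $\cG$ on
$X \cong G \times^H \cG$ maps $\Lie(\cG)$ to an abelian subalgebra of
$H^0(X,T_X)^G$. Composing with a linear section of the surjection
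$\Lie(\cG) \to \Lie(A)$ gives (e), and hence (d).

Conversely, let $D$ be a connection and $v \in \Lie(A)$. Then $D(v)$ defines a
$G_{\aff}$-equivariant automorphism of
$X_1 \times \Spec \, k[\varepsilon]/(\varepsilon^2)$, equal to the identity
modulo $\varepsilon$. It induces an infinitesimal translation of $Y$, because
$H^0(Y,T_Y) = \Lie(Y)$. So it is an element of $\Lie(\Gamma)$, with image $v$
in $\Lie(A)$. Thus $d\gamma$ is surjective. In characteristic $0$ this forces
$\gamma$ to be surjective, and (b) follows from Theorem \ref{thm:gen}.
\end{proof}

\section{Minimal reductions}
\label{sec:min}

By Theorem \ref{thm:gen}, a homogeneous bundle has a reduction as in (b) with
$\cG$ anti-affine. So the next result completes the proof of Theorem
\ref{thm:main}.

\begin{proposition}\label{prop:min}
Let $i : \cG \to X$ and $i' : \cG' \to X$ be reductions as in {\rm (b)}, with
structure groups $H$ and $H'$. If $\cG$ is anti-affine, then
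$H \subset G_{\ant} \cdot gH'g^{-1}$ for some $g \in G(k)$.
\end{proposition}

\begin{proof}
Replacing $i'$ with $g \cdot i'$ and $H'$ with $gH'g^{-1}$ for a suitable $g$,
we may assume that $i(0) = i'(0) =: x$. Let
$E := (\cG \times_A \cG')_{\ant}$, with projections $\alpha : E \to \cG$ and
$\alpha' : E \to \cG'$. By Lemma \ref{lem:onto}, $\alpha$ is a cover. Since
$i \circ \alpha$ and $i' \circ \alpha'$ lift the same morphism $E \to A$, we
have
$$
i(\alpha(e)) = \lambda(e) \cdot i'(\alpha'(e))
$$
for a morphism $\lambda : E \to G$ which preserves neutral elements. By (F1),
$\lambda$ takes its values in $G_{\ant}$.

For $h \in K := \Ker(E \to A)$, the displayed equality becomes
$\alpha(h) \cdot x = \lambda(h) \alpha'(h) \cdot x$. Hence
$\alpha(h) = \lambda(h)\alpha'(h) \in G_{\ant} H'$. But $K = \alpha^{-1}(H)$
is faithfully flat over $H$, and so $H \subset G_{\ant} H'$.
\end{proof}

\begin{remark}\label{rem:min}
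If $G$ is connected, then $G_{\ant}$ is central, and hence $G_{\ant}H$ is
commutative. Pushing out the extension $\cG$, we see that $G_{\ant}H$ occurs
in (b). By Proposition \ref{prop:min}, it is the smallest subgroup scheme, up
to conjugacy, that occurs in (b) and contains $G_{\ant}$.
\end{remark}

We finish by showing that the factor $G_{\ant}$ is necessary.

\begin{example}\label{ex:min}
Take non-isogenous elliptic curves $C$ and $C'$, and points $t \in C(k)$ and
$t' \in C'(k)$ of the same prime order. Let $K \subset C$ be the subgroup
generated by $t$, and $q : C \to A := C/K$ the quotient map. Put
$G := C \times C'$ and $X := G \times^K C$, where $K$ is embedded in $G$ by
$t \mapsto (0,t')$. The natural morphism $f : C \to X$ and the morphism
$f' : e \mapsto (e,0) \cdot f(e)$ both lift $q$, and they satisfy
$$
f(t + e) = (0,t') \cdot f(e), \qquad f'(t + e) = (t,t') \cdot f'(e).
$$
By Lemma \ref{lem:desc}, the subgroups generated by $(0,t')$ and by $(t,t')$
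both occur in (b). They meet trivially, and $G$ is commutative. So a smallest
$H$ would be trivial, and $X \to A$ would have a section $s$. We could then
write $f(e) = \lambda(e) \cdot s(q(e))$ for a morphism $\lambda : C \to G$
satisfying $\lambda(t + e) = \lambda(e) + (0,t')$. This is impossible, since
every morphism $C \to C'$ is constant. Thus the homogeneous bundle $X \to A$
has no smallest $H$.
\end{example}

\end{document}
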